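\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\K}{\mathrm{K}}
\newcommand{\Kcn}{\mathrm{K}^{\mathrm{cn}}}
\newcommand{\KH}{\mathrm{KH}}
\newcommand{\NK}{\mathrm{NK}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\on}{\text{ on }}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
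\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The $\K$-theory of perfectoid rings without local uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of a theorem of Antieau, Mathew, and Morrow: the mod $p$
$\K$-theory of a smooth algebra over a perfectoid ring agrees with that of the
generic fibre in high degrees, and in all degrees if the base is a valuation
ring of mixed characteristic. The proof needs neither local uniformization nor
$v$-descent. It also gives homotopy invariance, and it applies to every
perfectoid ring, which answers a question of theirs.
\end{abstract}

\section{Introduction}

This note derives the comparison between the $\K$-theory of a perfectoid ring
and that of its generic fibre from a classical calculation in characteristic
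$p$. For an $\Fp$-algebra $P$, put
\[
\nu^n(P)=\ker\bigl(1-C^{-1}\colon\Omega^n_P\to\Omega^n_P/d\Omega^{n-1}_P\bigr),
\]
where forms are taken over $\Fp$ and
$C^{-1}(a\,dx_1\cdots dx_n)=a^p(x_1\cdots x_n)^{p-1}dx_1\cdots dx_n$.

\begin{theorem}[Geisser--Levine \cite{GL}, Bloch--Kato--Gabber \cite{BK}; see {\cite[Thm.~5.1]{Mor}}]
\label{GL}
For local ind-smooth $\Fp$-algebras $P$ there are natural isomorphisms
$\K_n(P;\Fp)\cong\nu^n(P)$. If $P$ is a field, then $\nu^n(P)$ is spanned by the
forms $\dlog a_1\cdots\dlog a_n$ with $a_i\in P^\times$.
\end{theorem}

Hence $\K(R;\Fp)$ is $d$-truncated if $R$ is smooth of dimension $\le d$ over a
perfect field. By Quillen, Hiller \cite{Hil}, and Kratzer \cite{Kra}, it is
$0$-truncated if $R$ is any perfect ring. In mixed characteristic, Nizio\l\
\cite[Lem.~3.1]{Niz} showed that inverting $p$ does not change the $\K$-theory
with finite coefficients of a smooth $\overline{\ZZ}_p$-algebra. The following
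theorem unifies the mod $p$ forms of these statements.

\begin{theorem}[Corollary \ref{mixedval} and Theorem \ref{perfectoid}]
\label{main}
Let $A$ be a perfectoid ring and $R$ a smooth $A$-algebra. The map
$\K(R;\Fp)\to\K(R[1/p];\Fp)$ is
\begin{enumerate}
\item an equivalence, if $A$ is a valuation ring in which $p\neq0$;
\item $d$-truncated, if $R$ has relative dimension $\le d$ over $A$.
\end{enumerate}
\end{theorem}

The same argument yields homotopy invariance.

\begin{theorem}[Corollary \ref{homotopy}]
\label{mainKH}
Let $R$ be smooth over a perfectoid ring, or over the Witt vectors of a perfect
ring. Then $\K(R;\Fp)\simeq\KH(R;\Fp)$. If $R$ is smooth over a perfect ring,
then $\K(R)\simeq\KH(R)$.
\end{theorem}

These results are due to Antieau, Mathew, and Morrow
\cite[Thms.~1.4 and 1.5]{AMM}, under the assumption that the perfectoid ring is
an algebra over a perfectoid valuation ring. They ask at the end of
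\cite[\S5]{AMM} whether that assumption is needed; we know of no earlier answer.
We keep their plan, which is to treat valuation rings first and then reduce to
them. We also keep their use of the $\G$-theory of $R/p$ to pass to the tilt, and
of Tamme's excision theorem \cite{Tam} for perfect rings. The three main steps
are replaced as follows.

\begin{itemize}
\item For valuation rings, \cite{AMM} combines Nizio\l's argument with Temkin's
inseparable local uniformization \cite{Tem}. We localize at a generic point of
the special fibre instead. There we find a valuation ring with $p$-divisible
value group, and on such a ring logarithmic forms have no poles.

\item For the reduction, \cite{AMM} deduces cdh descent from the $v$-descent
theorem of Bhatt--Scholze \cite{BS} and applies the results of \cite{EHIK} on
non-noetherian cdh topoi. We use only blow-ups with two charts, obtained by
adjoining $h$ and $h^{-1}$. Once the exceptional locus is contracted in each
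chart, descent for these is a case of excision for rings.

\item To reach a base of finite dimension, \cite{AMM} uses the perfectoid
valuation ring and works through four cases. We write $A=W(A^\flat)/\xi$ and
replace the tail of the Teichm\"uller expansion of $\xi$ by a polynomial
variable. This reduces every $A$ at once to a base of finite type over $\Fp$.
\end{itemize}

The only deep input that remains is Theorem \ref{GL}. We use it for both parts
of Theorem \ref{main}, whereas \cite{AMM} needs it only for part (2). Some form
of it is unavoidable, since part (2) for $A=\Fp$ is the vanishing theorem of
Geisser--Levine.

Several other ideas are borrowed. Proposition \ref{KM} is a special case of a
theorem of Kelly--Morrow \cite[Thm.~2.1]{KM}, also reproved in \cite{Kim}. We
include a direct proof, so that no trace methods are involved. It combines the
observation of Bhatt--Lurie that connective $\K$-theory is left Kan extended from
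smooth algebras \cite[App.~A]{EHKSY} with a Hensel argument from
\cite[\S4]{CMM}, in the manner of \cite{EM}, and we claim no novelty for it. The
passage to the Riemann--Zariski space in Section \ref{sec:criterion} is standard
\cite{Ker,KM,EHIK}, and the use of Frobenius there to shrink a conductor is as
in \cite{BS}. Finally, see \cite[\S5]{Bou} for motivic comparisons for henselian
valuation rings over a perfectoid base, and \cite{Fel} for the role of the value
group when the coefficients are invertible.

\subsection*{Notation}

Rings are commutative, apart from dg rings and ring spectra. Perfect rings have
characteristic $p$. We write $\K$ for nonconnective $\K$-theory, $\Kcn$ for its
connective cover, $\K(-;\Fp)=\K(-)/p$, and $\K(R\on\pi)$ for the fibre of
$\K(R)\to\K(R[1/\pi])$. A spectrum is \emph{$m$-truncated} if its homotopy
vanishes above degree $m$, and a map is $m$-truncated if its fibre is. Such
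spectra are closed under limits, extensions, and filtered colimits.

Perfectoid rings are those of \cite[Def.~3.5]{BMS}. By
\cite[Lem.~3.10, Rem.~3.11]{BMS}, a perfectoid ring with tilt $B=A^\flat$ has
the form
\begin{equation}\label{presentation}
A=W(B)/\xi,\qquad \xi=[t]-pv,\qquad t\in B,\quad v\in W(B)^\times,
\end{equation}
with $\xi$ a nonzerodivisor. Perfect rings are the case $t=0$.

\section{Localization sequences}

Here we collect the standard facts about $\K$-theory with supports that we need.
For a coherent ring $S$, let $\G(S)$ be the connective $\K$-theory of finitely
presented $S$-modules. Finitely presented algebras over a valuation ring are
coherent \cite[Thm.~7.3.3]{Gla}, and so are their localizations. Quillen's
theorems \cite[\S\S2,4,5]{Qui} give the following.
\begin{enumerate}
\item[(G1)] For $f\in S$ there is a fibre sequence $\G(S/f)\to\G(S)\to\G(S[1/f])$.
\item[(G2)] For a finitely generated ideal $J$, the spectrum $\G(S/J)$ depends only on $\sqrt J$.
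\item[(G3)] $\G$ commutes with filtered colimits along flat maps.
\item[(G4)] $\G(S)\simeq\Kcn(S)$ if $S$ has finite weak dimension.
\end{enumerate}

\begin{lemma}\label{weakdim}
A smooth algebra $S$ over a valuation ring $V$ has finite weak dimension.
\end{lemma}
\begin{proof}
We have $M\Lotimes_SN\simeq(M\Lotimes_VN)\Lotimes_{S\otimes_VS}S$. The ring $V$
has weak dimension $\le1$, and $S$ has finite flat dimension over $S\otimes_VS$
because the diagonal is a regular immersion.
\end{proof}

\begin{proposition}\label{devissage}
Let $\pi\in R$ be a nonzerodivisor with $R/\pi$ coherent. Suppose that the
residue fields of $R/\pi$ have flat dimension $\le w$ over $R$, for some $w$.
Then $\K_i(R\on\pi)\cong\G_i(R/\pi)$ for $i\ge0$, compatibly with flat base
change.
\end{proposition}
\begin{proof}
In degrees $\ge0$, the spectrum $\K(R\on\pi)$ is the $\K$-theory of the exact
category of $\pi$-power torsion modules with a finite resolution by finitely
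generated projectives \cite[V.7.1]{Wei}. Each $R/\pi^k$ is an iterated extension
of copies of $R/\pi$, hence a coherent $R$-module. So the finitely presented
$\pi$-power torsion modules form an abelian category, and each of them has a
finite filtration by finitely presented $R/\pi$-modules. By d\'evissage this
category has $\K$-theory $\G(R/\pi)$.

It remains to see that the two categories coincide. A finitely presented
$R/\pi$-module $M$ is pseudo-coherent over $R/\pi$, hence over $R$. Thus it has
a resolution by finite free $R$-modules. The $w$-th syzygy $N$ is finitely
presented and satisfies $\Tor_1^R(N,\kappa)=0$ for every residue field $\kappa$
of $R$, so it is projective.
\end{proof}

Negative degrees will be handled by the fundamental theorem
\cite[Thm.~6.6]{TT}, which shows that, naturally in $R$,
\begin{equation}\label{bass}
\Sigma\K(R\on\pi)\ \text{ is a retract of }\ \K(R[y^{\pm1}]\on\pi).
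\end{equation}

For supports in $p$ there is a convenient formula. Let $\cE$ be the derived
endomorphism ring of the $\ZZ$-module $\ZZ/p$. Perfect $R$-complexes killed by
inverting $p$ are generated by $R\Lotimes_\ZZ\ZZ/p$, whose endomorphism ring is
$R\Lotimes_\ZZ\cE$. Localization \cite[Thm.~7.4]{TT} and Morita theory therefore
give
\begin{equation}\label{morita}
\K(R\on p)\simeq\K(R\Lotimes_\ZZ\cE).
\end{equation}
For dg rings $R$ we take this as the definition. Call a map a \emph{$p$-adic
equivalence} if it becomes an equivalence after $-\Lotimes_\ZZ\ZZ/p$. As a
complex, $\cE$ is a sum of two shifts of $\ZZ/p$. Hence $\K(-\on p)$ inverts
$p$-adic equivalences. It also commutes with filtered colimits.

\section{Smooth algebras over valuation rings}

In this section we prove Theorem \ref{main}(1). The first step is to extend
Theorem \ref{GL} slightly.

\begin{proposition}[Kelly--Morrow]\label{KM}
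Let $T$ be a local ring which is a localization of a smooth algebra over a
perfect ring. Then $\pi_n(\Kcn(T)/p)\cong\nu^n(T)$, naturally in $T$.
\end{proposition}
\begin{proof}
For a set $X$ with a surjection onto $T$, let $P(X)$ be the henselization of
$\Fp[X]$ along the kernel of $\Fp[X]\to T$. This is left adjoint to the
forgetful functor on $\Fp$-algebras that surject onto $T$ with henselian kernel.
The associated bar construction $P_\bullet\to T$, with $P_0=P(T)$ and
$P_{i+1}=P(P_i)$, is functorial in $T$ and is a homotopy equivalence of
simplicial sets. Each $P_i$ is local and ind-smooth.

A matrix over $P_i$ is invertible exactly when its image over $T$ is, so
$\mathrm{GL}_r(P_\bullet)\to\mathrm{GL}_r(T)$ is a weak equivalence. For a local
ring, $\Kcn$ is the group completion of $\coprod_rB\mathrm{GL}_r$, and group
completion commutes with geometric realization. Hence
$\Kcn(T)\simeq|\Kcn(P_\bullet)|$. By Theorem \ref{GL} we get a spectral sequence
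$\pi_s\nu^n(P_\bullet)\Rightarrow\pi_{s+n}(\Kcn(T)/p)$. It suffices to show that
$\nu^n(P_\bullet)$ is a resolution of $\nu^n(T)$.

The cotangent complex of a perfect ring vanishes, so that of $T$ is the free
module $\Omega^1_T$. Therefore $\Omega^n_{P_\bullet}$ resolves $\Omega^n_T$.
Write $Z^n$ for closed forms. The Cartier isomorphism holds for $T$ and for each
$P_i$, so we have natural exact sequences
\[
0\to d\Omega^{n-1}\to Z^n\to\Omega^n\to0,\qquad
0\to Z^n\to\Omega^n\to d\Omega^n\to0 .
\]
By induction on $n$, it follows that $d\Omega^{n-1}_{P_\bullet}$ resolves
$d\Omega^{n-1}_T$. Thus the surjections
\[
\Omega^n_{P_\bullet}\to\Omega^n_T,\qquad
\Omega^n_{P_\bullet}/d\Omega^{n-1}_{P_\bullet}\to\Omega^n_T/d\Omega^{n-1}_T
\]
have acyclic kernels $N_\bullet$ and $M_\bullet$.

Let $I_i=\ker(P_i\to T)$. Since $da\wedge\eta\equiv-a\,d\eta$ modulo exact forms,
$M_i$ is spanned by the forms $a\,dx_1\cdots dx_n$ with $a\in I_i$. By Hensel's
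lemma, the equation $y-(x_1\cdots x_n)^{p-1}y^p=a$ has a solution $y\in I_i$. So
$1-C^{-1}\colon N_\bullet\to M_\bullet$ is surjective, and its kernel is acyclic.
By the snake lemma, $\nu^n(P_\bullet)\to\nu^n(T)$ is surjective with this same
kernel.
\end{proof}

\begin{corollary}\label{nopoles}
Suppose in addition that $T$ is a valuation ring with $p$-divisible value group,
and let $F$ be its fraction field. Then $\G(T)/p\simeq\G(F)/p$.
\end{corollary}
\begin{proof}
By (G4) and Proposition \ref{KM}, we must show that $\nu^n(T)\to\nu^n(F)$ is
bijective. It is injective because $\Omega^n_T$ is free. Each $a\in F^\times$
can be written $a=eb^p$ with $e\in T^\times$, and then $\dlog a=\dlog e$. So the
map is surjective by Theorem \ref{GL}.
\end{proof}

The next statement is proved for smooth $S$ in \cite[\S3]{AMM}, by local
uniformization. Allowing singular $S$ makes an induction possible.

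\begin{proposition}\label{Gvanish}
Let $V$ be a perfect valuation ring, let $0\ne t\in V$, and let $S$ be a
finitely presented $V/t$-algebra. Then $\G(S)/p=0$.
\end{proposition}
\begin{proof}
Intersecting $V$ with the perfect closures of finitely generated subfields of
its fraction field writes it as a filtered union of perfect valuation rings of
finite rank. The transition maps are flat, so by (G3) we may assume that $V$ has
finite rank. Then $\Spec S$ is a noetherian space. By noetherian induction we
may assume that $\G(S/f)/p=0$ whenever $f\in S$ is not nilpotent. If $S\ne0$,
choose a minimal prime $z$. By (G1) and (G3), we have $\G(S)/p\simeq\G(S_z)/p$.

Localizing $V$, we may assume that $z$ lies over its maximal ideal $\fp$. As
$\fp\ne0$ and the rank is finite, $\fp$ is the radical of some element $s\ne0$.
Write $S$ as a quotient of $P=V[x_1,\dots,x_N]$, and let $\fq\subset P$ be the
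preimage of $z$. Choose $f_1,\dots,f_c\in P$ lifting a regular system of
parameters of $(P/\fp P)_\fq$, and put $T=P_\fq/(f_1,\dots,f_c)$. Both $S_z$ and
$T/s$ are quotients of $P_\fq$ by finitely generated ideals with radical
$\fq P_\fq$. Hence $\G(S_z)\simeq\G(T/s)$ by (G2).

Since $V/\fp$ is perfect, the $df_i$ are linearly independent at $\fq$. After
reordering the variables, $T$ is therefore a localization of an \'etale algebra
over $P'=V[x_1,\dots,x_{N-c}]$. As $T/\fp T$ is a field, the maximal ideal of
$T$ lies over $\fp P'$. The local ring $P'_{\fp P'}$ is the ring of the Gauss
valuation, which has the same value group as $V$. A local ring of an \'etale
algebra over a valuation ring, at a point of the closed fibre, is a valuation
ring with the same value group \cite[Tag 0ASJ]{Sta}. So $T$ is a valuation ring
with $p$-divisible value group, and then so is $T[1/s]$. Applying Corollary
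\ref{nopoles} to both gives $\G(T)/p\simeq\G(T[1/s])/p$. By (G1),
$\G(T/s)/p=0$.
\end{proof}

\begin{theorem}\label{vanish}
Let $V$ be a perfect valuation ring and $0\ne t\in V$. Let $R$ be a ring and
$\pi\in R$ a nonzerodivisor with a compatible system of roots $\pi^{1/p^k}$.
Suppose that $R/\pi$ is a smooth $V/t$-algebra, in which $\pi^{1/p^k}$ and
$t^{1/p^k}$ have the same image for all $k$. Then $\K(R\on\pi;\Fp)=0$.
\end{theorem}
\begin{proof}
We may assume that $t$ is not a unit. The ring
$\overline R=\colim_kR/\pi^{1/p^k}$ has flat dimension $\le1$ over $R$. It is
smooth over the valuation ring $V/\sqrt{tV}$, so it has finite weak dimension by
Lemma \ref{weakdim}. Its residue fields are those of $R/\pi$, so Proposition
\ref{devissage} applies. With Proposition \ref{Gvanish}, it gives
$\K_i(R\on\pi;\Fp)=0$ for $i\ge1$. The hypotheses pass to $R[y^{\pm1}]$, so
\eqref{bass} and descending induction give the remaining degrees.
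\end{proof}

\begin{corollary}\label{mixedval}
Let $A$ be a perfectoid valuation ring in which $p\ne0$, and let $R$ be a smooth
$A$-algebra. Then $\K(R;\Fp)\simeq\K(R[1/p];\Fp)$.
\end{corollary}
\begin{proof}
As a multiplicative monoid, $V=A^\flat$ is $\varprojlim_{x\mapsto x^p}A$
\cite[Lem.~3.2]{BMS}. So $V$ is a domain in which divisibility is a total
preorder, that is, a valuation ring. In \eqref{presentation}, the image
$\pi\in A$ of $[t]$ is a unit multiple of $p$. Hence $t\ne0$ and $A/\pi=V/t$.
Apply Theorem \ref{vanish} with the roots $[t^{1/p^k}]$.
\end{proof}

\begin{corollary}\label{charpval}
Let $S$ be smooth of relative dimension $\le d$ over a perfect valuation ring
$V$. Then $\K(S;\Fp)$ is $d$-truncated and $\K(S;\Fp)\simeq\K(S[x];\Fp)$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{vanish} to $S$ and $S[x]$ with $\pi=t$, and take the colimit
over all $t\neq0$. This reduces us to the case that $V$ is a perfect field. Then
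$S$ is regular noetherian, so $\K(S)\simeq\K(S[x])$ \cite[\S6]{Qui}. Its local
rings are ind-smooth over $\Fp$ and have $\Omega^n=0$ for $n>d$. The first claim
follows from Theorem \ref{GL} and the Zariski descent spectral sequence
\cite{BG}.
\end{proof}

\section{A valuative criterion on perfect schemes}\label{sec:criterion}

Throughout this section, $C$ is the perfection of a finitely generated
$\Fp$-algebra $C_0$. Recall that perfect rings are reduced and are closed under
tensor products and fibre products.

\begin{definition}
A commutative square of perfect rings $D\to D_1,D_2\to D_{12}$ is
\emph{excisive} if the sequence $0\to D\to D_1\oplus D_2\to D_{12}\to0$ is exact
and the multiplication $D_1\otimes_DD_1\to D_1$ is bijective.
\end{definition}

The second condition holds, for example, when $D\to D_1$ is surjective.

\begin{theorem}\label{criterion}
Let $\cF$ be a functor from perfect $C$-algebras to spectra which commutes with
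filtered colimits, satisfies Zariski descent, and takes excisive squares to
cartesian squares. If $\cF(V)$ is $m$-truncated for every perfect valuation ring
$V$ under $C$, then all values of $\cF$ are $m$-truncated.
\end{theorem}
\begin{proof}
Extend $\Spec B\mapsto\cF(B_\perf)$ to a Zariski sheaf on separated
$C_0$-schemes $X$ of finite type. By passage to filtered colimits, it is enough
to show that each $\cF(X)$ is $m$-truncated. We induct on $n=\dim X$, starting
from $X=\emptyset$.

We may assume that $X$ is affine and reduced. Suppose $X_1$ is an irreducible
component and $X_2$ is the union of the others. Then
$\cF(X)\simeq\cF(X_1)\times_{\cF(X_1\cap X_2)}\cF(X_2)$ by excision, and
$\dim(X_1\cap X_2)<n$. So we may assume that $X$ is integral, with function
field $F$.

\smallskip
\emph{Step 1: one rational function.} Let $Y$ be an integral $C_0$-scheme,
separated of finite type, with function field $F$. For $h\in F^\times$, let
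$Y_h\subset Y\times\mathbb P^1$ be the closure of the graph of $h$. We claim
that $\cF(Y)\to\cF(Y_h)$ is $m$-truncated.

The claim is local on $Y$, so let $Y=\Spec B$. Write $D,D_1,D_2,D_{12}$ for the
perfections of the subrings $B$, $B[h]$, $B[h^{-1}]$, $B[h^{\pm1}]$ of $F$. Then
$\cF(Y_h)=\cF(D_1)\times_{\cF(D_{12})}\cF(D_2)$. The normalization
$\widetilde B$ is finite over $B$, so we can choose $0\ne f\in B$ with
$f\widetilde B\subset B$ and $h^{\pm1}\in B[1/f]$. Let $I\subset D$ be the ideal
generated by all $f^{1/p^k}$; it satisfies $I^2=I$. We first check that
\begin{equation}\label{exactI}
0\to I\to ID_1\oplus ID_2\to ID_{12}\to0
\end{equation}
is exact. Surjectivity follows from $D_1+D_2=D_{12}$. An element of
$ID_1\cap ID_2$ has the form $f^{1/p^k}y$ with $y\in D_1\cap D_2$. Every
valuation ring of $F$ containing $B$ contains $h$ or $h^{-1}$, so
$B[h]\cap B[h^{-1}]\subset\widetilde B$. Hence $fy^{p^j}\in B$ for all large
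$j$, that is, $f^{1/p^j}y\in D$. Taking $j>k$ shows that $f^{1/p^k}y\in I$, as
required.

Now contract the locus $f=0$ in each chart: for $*\in\{1,2,12\}$, put
\[
D'_*=D/I\times_{D_*/ID_*}D_* .
\]
The square defining $D'_*$ is excisive. Hence $\cF(D'_*)\to\cF(D_*)$ has the
same fibre as $\cF(D/I)\to\cF(D_*/ID_*)$. These last two rings are perfections
of finitely generated algebras of dimension $<n$, so this fibre is
$m$-truncated by induction.

It therefore suffices to show that the square $D\to D'_1,D'_2\to D'_{12}$ is
excisive. Its sequence is exact by \eqref{exactI}, because $D'_*$ is an
extension of $D/I$ by $ID_*$. The map $D\to D'_1$ is bijective after inverting
$f$, and also modulo $I$, since $I^2=I$. So it induces a bijection on spectra
and isomorphisms on residue fields. The surjection $D'_1\otimes_DD'_1\to D'_1$
is then bijective on spectra, and its source is reduced, so it is an
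isomorphism. This proves the claim.

\smallskip
\emph{Step 2: all rational functions.} For a finite set
$\Sigma\subset F^\times$, let $X_\Sigma\subset X\times(\mathbb P^1)^\Sigma$ be
the closure of the graph of $\Sigma$. Since $X_{\Sigma\cup\{h\}}=(X_\Sigma)_h$,
Step 1 shows that $\cF(X)\to\colim_\Sigma\cF(X_\Sigma)$ is $m$-truncated. It
remains to show that the target is $m$-truncated.

Let $\cF_j$ be the Zariski sheafification of $\pi_j\cF$. Each $X_\Sigma$ is
noetherian of dimension $n$. So there are descent spectral sequences \cite{BG}
\[
H^s(X_\Sigma,\cF_j)\Longrightarrow\pi_{j-s}\cF(X_\Sigma),
\]
all concentrated in $0\le s\le n$, and we may pass to their colimit. By
\cite[Tag 0A37]{Sta}, the group $\colim_\Sigma H^s(X_\Sigma,\cF_j)$ is the
cohomology of the space $\varprojlim X_\Sigma$ with coefficients in the colimit
of the pullbacks of the $\cF_j$. The stalk of this sheaf at a point
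$(x_\Sigma)$ is $\pi_j\cF(V_\perf)$, where
$V=\bigcup_\Sigma\mathcal O_{X_\Sigma,x_\Sigma}\subset F$. The ring $V$ contains
$h$ or $h^{-1}$ for each $h\in F^\times$, so it is a valuation ring. Thus the
sheaf vanishes for $j>m$, and $\colim_\Sigma\cF(X_\Sigma)$ is $m$-truncated.
\end{proof}

To apply the criterion we need two facts. The first is Tamme's theorem
\cite[Thm.~2]{Tam}: $\K$ takes a homotopy pullback square of ring spectra
$\Lambda\to\Lambda_1,\Lambda_2\to\Lambda_{12}$ to a cartesian square, provided
that $\Lambda_1\otimes_\Lambda\Lambda_1\to\Lambda_1$ is an equivalence. The
second is that perfect algebras over a perfect ring are Tor-independent
\cite[Lem.~3.16]{BS}.

\begin{proposition}\label{axioms}
Let $R$ be a $W(C)$-algebra such that $R_D=R\Lotimes_{W(C)}W(D)$ is discrete for
every perfect $C$-algebra $D$. Then $D\mapsto\K(R_D\on p)$ commutes with filtered
colimits, satisfies Zariski descent, and takes excisive squares to cartesian
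squares.
\end{proposition}
\begin{proof}
The maps $\colim W(D_i)\to W(\colim D_i)$ and $W(D)[1/[f]]\to W(D[1/f])$ are
$p$-adic equivalences. The first of these gives the statement about colimits.
If $f_1,\dots,f_r$ generate the unit ideal of $D$, then the $[f_i]$ generate
that of $W(D)$. So the second reduces Zariski descent to \cite[\S8]{TT}.

Given an excisive square, the square of Witt rings is a homotopy pullback, and
by Tor-independence $W(D_1)\Lotimes_{W(D)}W(D_1)\to W(D_1)$ is a $p$-adic
equivalence. Tensoring over $W(C)$ with $R\Lotimes_\ZZ\cE$ turns it into an
equivalence. Tamme's theorem thus applies to the square of dg rings
$R_{D_*}\Lotimes_\ZZ\cE$, and we conclude by \eqref{morita}.
\end{proof}

\section{Applications}

We can now prove Theorems \ref{main}(2) and \ref{mainKH}. Write
$\NK(R\on p;\Fp)$ for the cofibre of the split map
$\K(R\on p;\Fp)\to\K(R[x]\on p;\Fp)$. Both $\K(-\on p;\Fp)$ and
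$\NK(-\on p;\Fp)$ commute with filtered colimits and invert $p$-adic
equivalences, and Proposition \ref{axioms} holds for both.

\begin{theorem}\label{perfectoid}
Let $A$ be a perfectoid ring, and let $R$ be a smooth $A$-algebra such that
$R/p$ has relative dimension $\le d$ over $A/p$. Then $\K(R\on p;\Fp)$ is
$d$-truncated and $\NK(R\on p;\Fp)=0$.
\end{theorem}
\begin{proof}
Let $H$ be either of the two functors, and write $A=W(B)/\xi$ as in
\eqref{presentation}.

\smallskip
\emph{Step 1: descending $R$.} Smooth algebras lift along surjections of rings
\cite[Tag 07M8]{Sta}. So $R=\widetilde R/\xi$ for a smooth $W(B)$-algebra
$\widetilde R$. The smooth $B$-algebra $\widetilde R/p$ descends to a smooth
algebra over the perfection $C\subset B$ of a finitely generated subring. Lift
that algebra to a smooth $W(C)$-algebra $Q$, and put
$Q_D=Q\otimes_{W(C)}W(D)$ for perfect $C$-algebras $D$.

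By formal smoothness, the identification $Q_B/p=\widetilde R/p$ lifts to a map
from $Q_B$ to the $p$-completion $\widetilde R^\wedge$. This gives $p$-adic
equivalences of $W(B)$-algebras
$Q_B\to\widetilde R^\wedge\leftarrow\widetilde R$. They remain so on derived
quotients by $\xi$, so we may assume that $R=Q_B/\xi$. The relative dimension of
$Q$ is locally constant, and the factor of $Q$ on which it exceeds $d$
contributes nothing to $R/p$. We discard that factor.

\smallskip
\emph{Step 2: descending $\xi$.} Write $v=\sum_{i\ge0}p^i[b_i]$, with
$b_0\in B^\times$. For $n\ge1$ define elements of the polynomial ring $W(B)[u]$
by
\[
v_n=[b_0]+p[b_1]+\dots+p^{n-1}[b_{n-1}]+p^nu,\qquad \xi_n=[t]-pv_n .
\]
The substitution $u\mapsto[b_n]+pu$ carries $\xi_n$ to $\xi_{n+1}$. The
evaluations $u\mapsto\sum_{i\ge n}p^{i-n}[b_i]$ are compatible with these
substitutions, and carry $\xi_n$ to $\xi$. Modulo $p$, the $n$-th substitution
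and the $n$-th evaluation both send $u$ to $b_n$. Hence
\[
\colim\bigl(Q_B[u]\to Q_B[u]\to\cdots\bigr)\longrightarrow Q_B
\]
is an isomorphism modulo $p$ between $p$-torsion-free rings. Each $\xi_n$ is a
nonzerodivisor in $Q_B[u]$, since its leading coefficient is $-p^{n+1}$. It
follows that $\colim_nQ_B[u]/\xi_n\to R$ is a $p$-adic equivalence, so
$H(R)\simeq\colim_nH(Q_B[u]/\xi_n)$.

Fix $n$, and enlarge $C$ to contain $t,b_0^{\pm1},b_1,\dots,b_{n-1}$. Then
$\xi_n$ is defined over $W(C)$, and it is a nonzerodivisor in every $Q_D[u]$.
So Proposition \ref{axioms} applies to $Q_C[u]/\xi_n$. By Theorem
\ref{criterion}, used with $m=d$ for $\K$ and with every $m$ for $\NK$, it
suffices to prove the two assertions for $Q_V[u]/\xi_n$, where $V$ is a perfect
valuation ring under $C$.

\smallskip
\emph{Step 3: valuation rings.} The element $v_n$ is a unit modulo $p$, so we
may replace $Q_V[u]/\xi_n$ by the $p$-adically equivalent ring
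\[
R'=Q_V[u][1/v_n]/([t]-pv_n).
\]
Put $S=Q_V/p$, a smooth $V$-algebra of relative dimension $\le d$.

If $t=0$ in $V$, then $R'=S[u]$ and $\K(R'\on p)=\K(S[u])$. By Corollary
\ref{charpval}, the spectra $\K(S;\Fp)$, $\K(S[u];\Fp)$, and $\K(S[u,x];\Fp)$ are
equivalent and $d$-truncated. This gives both assertions.

Suppose that $t\ne0$ in $V$. Then $p$ is a nonzerodivisor in $Q_V[u]$, and
$\xi_n\equiv t$ is a nonzerodivisor modulo $p$. Hence $p$ is a nonzerodivisor in
$R'$. The element $\pi=[t]$ of $R'$ is a unit multiple of $p$, it has the roots
$[t^{1/p^k}]$, and $R'/\pi=(S/t)[u]$ is smooth over $V/t$. By Theorem
\ref{vanish}, both $\K(R'\on p;\Fp)$ and $\K(R'[x]\on p;\Fp)$ vanish.
\end{proof}

\begin{corollary}\label{homotopy}
Let $R$ be smooth over a perfectoid ring, or over $W(B)$ for a perfect ring $B$.
Then $\K(R;\Fp)\simeq\KH(R;\Fp)$. If $R$ is smooth over a perfect ring, then
$\K(R)\simeq\KH(R)$.
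\end{corollary}
\begin{proof}
We first show that $\NK(R\on p;\Fp)=0$. Over a perfectoid ring this is Theorem
\ref{perfectoid}. Over $W(B)$, Step 1 of its proof and Theorem \ref{criterion}
reduce us to $R=Q_V$. By Lemma \ref{weakdim}, Proposition \ref{devissage}, and
(G4), we have $\K_i(R\on p)\cong\K_i(R/p)$ for $i\ge0$, and likewise for $R[x]$.
So $\NK(R\on p;\Fp)$ vanishes in positive degrees by Corollary \ref{charpval},
and then in all degrees by \eqref{bass}.

The map $\K\to\KH$ is an equivalence modulo $p$ on $\ZZ[1/p]$-algebras, and an
equivalence after inverting $p$ on $\Fp$-algebras \cite[Prop.~1.6]{WeiKH}. The
first fact and the vanishing just proved give $\K(R;\Fp)\simeq\K(R[x];\Fp)$.
Applying this to all polynomial rings over $R$ gives
$\K(R;\Fp)\simeq\KH(R;\Fp)$. The second fact then gives the integral statement.
\end{proof}

\end{document}
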